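\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,tikz,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\F}{F}

\begin{document}

\title[Infima closed sets and the number of leaves]{Trees with given order and number of leaves and fewest infima closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices of a rooted tree is infima closed if it contains the nearest common ancestor of any two of its elements. Andriantiana and Wagner found the trees of given order with the fewest such sets. We solve the finer problem in which the number of leaves is prescribed as well, for all values of the two parameters. There are never more than two extremal trees. Apart from one sporadic tie, they consist of a balanced binary tree that carries paths or stars of almost equal size and at most one double star. The theorem of Andriantiana and Wagner follows without any computer search. We also estimate the minimum to within seven per cent, and we determine a limit superior that was previously known only numerically.
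\end{abstract}

\maketitle

\section{Introduction}

Any two vertices of a rooted tree $T$ have a nearest common ancestor, which is their infimum when $T$ is ordered away from the root. A set of vertices is \emph{infima closed} if it is closed under this operation. We write $\I(T)$ for the number of nonempty sets of this kind, that is, for the number of subsemilattices of $T$.

Klazar \cite{klazar} investigated the average of $\I(T)$ over plane trees and asked which trees attain
\[
m_n=\min_{|T|=n}\I(T).
\]
Andriantiana and Wagner \cite[Theorem 17]{AW} answered the question. For $n\ge7$, an extremal tree is obtained from a balanced binary tree by attaching three children to each leaf, with at most two exceptions that depend on $n$ modulo $5$. Their proof starts from a computed table of extremal trees. They also showed that $m_n=\Theta(\alpha^n)$ with $\alpha\approx1.6692837235$, and that $m_n<1.05\,\alpha^{n+1}$ for $n\geq8$. On numerical evidence, they suggested that the limit superior of $m_n/\alpha^{n+1}$ is approximately $1.0468049642$ \cite[Theorem 18 and Remark 2]{AW}. We know of no later work on this minimum.

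For related counting invariants, such as the numbers of subtrees and antichains, extremal trees are also known under constraints on the degrees or the number of leaves \cite{AWW,ARW}. Semilattices with many subsemilattices are studied in \cite{czedli}.

Here we strengthen the theorem of Andriantiana and Wagner by finding all trees that attain
\[
m_{n,\ell}=\min\{\I(T): T\text{ has $n$ vertices and $\ell$ leaves}\},
\]
for every pair $1\le\ell<n$. This is our main result (Theorem~\ref{thm:main}). The unconstrained extremal trees have about $3n/5$ leaves, so their characterisation settles only one or two values of $\ell$ for each $n$.

In general, the extremal tree is a balanced binary tree with simple blocks attached at the bottom. If $\ell\le n/3$, the blocks are paths of almost equal length. Otherwise they are stars of almost equal size, except that one block is a double star when $n-\ell$ is even. If the stars have $k$ leaves, then the double star has $2k-\log_2k+O(1)$ leaves, and we determine this number exactly. An example is shown in Figure~\ref{fig:example}.

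\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-2.5,-1)--(0,0)--(2.5,-1);
\draw (-4,-2)--(-2.5,-1)--(-1,-2);
\foreach \x in {1.5,2.7,3.7} {\draw (2.5,-1)--(\x,-2); \fill (\x,-2) circle (2pt);}
\foreach \x in {-4.9,-4.3,-3.7,-3.1} {\draw (-4,-2)--(\x,-3); \fill (\x,-3) circle (2pt);}
\foreach \x in {-1.6,-1,-0.4} {\draw (-1,-2)--(\x,-3); \fill (\x,-3) circle (2pt);}
\foreach \x in {0.9,1.5,2.1} {\draw (1.5,-2)--(\x,-3); \fill (\x,-3) circle (2pt);}
\foreach \x/\y in {0/0,-2.5/-1,2.5/-1,-4/-2,-1/-2} {\fill (\x,\y) circle (2pt);}
\end{tikzpicture}
\caption{The extremal tree with $18$ vertices and $12$ leaves.}
\label{fig:example}
\end{figure}

Several ingredients come from \cite{AW}: the basic recursion, the strategy of exchanging two branches, two of the transformations in Lemma~\ref{lem:degrees}, and the rearrangement argument in Lemma~\ref{lem:ineq}(iv). Most of the replacements used there to control branch sizes change the number of leaves, so they are not available to us. We work instead with a factorised exchange formula (Lemma~\ref{lem:exchange}), which is precise enough to compare blocks of arbitrary size. The blocks are then assembled as in Huffman's algorithm \cite{huffman}; see \cite{knuth} for an algebraic treatment of that algorithm.

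Sections~\ref{sec:pre} and~\ref{sec:structure} contain the tools and the structural lemmas. Section~\ref{sec:main} gives the characterisation and derives the theorem of \cite{AW} from it. In Section~\ref{sec:asy} we estimate $m_{n,\ell}$ and determine the limit superior mentioned above.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

All trees are rooted and are considered up to isomorphism. A \emph{leaf} is a vertex without children. A tree with $n$ vertices and $\ell$ leaves is \emph{minimal} if $\I(T)=m_{n,\ell}$, and \emph{globally minimal} if $\I(T)=m_n$.

A vertex together with its descendants forms a \emph{branch}. Two branches are \emph{siblings} if their roots have the same parent. As in \cite{AW}, the one-vertex tree is $\bullet$, and $[B_1,\dots,B_k]$ is the tree whose root has the branches $B_1,\dots,B_k$ attached to it.

Let $P_k$ be the path with $k$ vertices, rooted at an end, and let $S_k$ be the star with $k\geq1$ \emph{leaves}, rooted at its centre. The tree $P_2=S_1$ counts both as a path and as a star. For $a,b\ge1$, the \emph{double star} $D_{a,b}$ is $[S_a,\bullet,\dots,\bullet]$ with $b$ copies of $\bullet$.

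Given trees $A_1,\dots,A_r$, take the binary tree on the vertices $1,\dots,2r-1$ in which each $t<r$ has the children $2t$ and $2t+1$. Replace the vertices $r,\dots,2r-1$ by $A_1,\dots,A_r$, in this order, and call the result $\langle A_1,\dots,A_r\rangle$. Equivalently, $\langle A_1\rangle=A_1$ and
\begin{equation}\label{eq:heap}
\langle A_1,\dots,A_r\rangle=\big\langle [A_{r-1},A_r],A_1,\dots,A_{r-2}\big\rangle .
\end{equation}

\subsection{A recursion}

Put $\F(T)=\I(T)+1$ and $\J(T)=\I(T)+2$. We call $\J(T)$ the \emph{value} of $T$. Let $T=[B_1,\dots,B_k]$. An infima closed set that avoids the root lies within a single $B_i$, while one that contains the root is formed by independent choices in all the $B_i$. This gives the recursion of \cite{AW} in the form
\begin{equation}\label{eq:rec}
\F(T)=Z(T)+\Pi(T),\qquad Z(T)=1+\sum_{i=1}^k(\F(B_i)-1),\qquad \Pi(T)=\prod_{i=1}^k\F(B_i).
\end{equation}
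We always have $Z(T)\le\Pi(T)$, with equality if $k\le1$. Two branches combine according to
\begin{equation}\label{eq:J}
\J([A,B])=\J(A)\J(B)-1 .
\end{equation}
Moreover,
\[
\J(P_k)=2^k+1,\qquad s_k:=\J(S_k)=2^k+k+2,\qquad \J(D_{a,b})=s_a(2^b+1)-(2^b-b).
\]
In particular $s_1,s_2,s_3,s_4=5,8,13,22$. The right side of \eqref{eq:rec} increases strictly with each $\F(B_i)$. Hence branches of minimal trees are minimal, and branches of globally minimal trees are globally minimal.

\subsection{Double stars}

For $j\ge2$, let $a$ be the least positive integer with $4^a>a2^{j-1}$. Then $a\le j-1$, and we define $D_j=D_{a,j-a}$. Thus
\begin{equation}\label{eq:std}
2^a>a2^{b-1}\qquad\text{whenever } D_j=D_{a,b}.
\end{equation}
The trees $D_2,\dots,D_6$ are $D_{1,1},D_{2,1},D_{3,1},D_{3,2},D_{4,2}$, with values $14,23,38,63,108$.

Call $j$ \emph{exceptional} if $j=2^{t+1}-t+1$ for an integer $t\ge0$, and in this case put $D_j^*=D_{2^t,\,2^t-t+1}$. The exceptional numbers are $3,4,7,14,\dots$.

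\begin{lem}\label{lem:double}
Among double stars with $j$ leaves, $D_j$ has the least value. The only other double star of the same value is $D_j^*$, when $j$ is exceptional.
\end{lem}

\begin{proof}
For $b\geq2$ we have
\begin{equation}\label{eq:shift}
\J(D_{a+1,b-1})-\J(D_{a,b})=2^a-a2^{b-1}.
\end{equation}
This has the sign of $2^a/a-2^{b-1}$, which increases strictly with $a$ when $a+b=j$ is fixed. It is positive exactly when $4^a>a2^{j-1}$, and zero exactly when $a=2^t$ and $b=2^t-t+1$ for some $t\geq 0$.
\end{proof}

\subsection{Exchanging branches}

Let $T$ have at least two vertices. A \emph{fork} is a vertex with exactly two children, neither of which is a leaf. A branch is a \emph{piece} if all proper ancestors of its root are forks, and a \emph{block} is a piece whose root is not a fork. So $T$ consists of $r$ disjoint blocks joined by $r-1$ forks, for some $r\geq1$. Every piece has value at least $5$, and every piece other than $S_1$ has value at least $8$.

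\begin{lem}\label{lem:exchange}
Let $A$ and $B$ be disjoint pieces of $T$, with values $x$ and $y$. There are numbers $p>0$ and $\eta,\theta\geq0$ with the following property: if $T'$ is obtained by replacing $A,B$ by any trees $A',B'$ with values $x',y'$, then
\begin{equation}\label{eq:exchange}
\J(T)-\J(T')=p\big((x-\eta)(y-\theta)-(x'-\eta)(y'-\theta)\big).
\end{equation}
If the sibling of $A$ contains $B$, then $\eta=0$. Otherwise $0<\eta<5/(4c)$, where $c$ is the value of that sibling. If all blocks have value at least $z\geq5$, then $\eta<1/(z-1)$; in particular, $\eta<1/4$ always holds. The same statements hold for $\theta$, with $A$ and $B$ interchanged.
\end{lem}

\begin{proof}
Let $[U,V]$ be the smallest branch containing both pieces, with $A$ in $U$ and $B$ in $V$. Let $c_1,\dots,c_t$ be the values of the siblings that are absorbed on the way up from $A$ to $U$, where $t=0$ if $A=U$. By \eqref{eq:J},
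\[
\J(U)=c_1\cdots c_t\,(x-\eta),\qquad \eta=\sum_{i=1}^t\frac1{c_1\cdots c_i}.
\]
There is an analogous formula for $\J(V)$, and $\J(T)$ is an increasing affine function of $\J(U)\J(V)$. This proves \eqref{eq:exchange}. The bounds follow by comparison with a geometric series.
\end{proof}

We call $\eta$ and $\theta$ the \emph{offsets} of $A$ and $B$, and we keep the notation of Lemma~\ref{lem:exchange} throughout. A replacement is \emph{admissible} if it preserves the order and the number of leaves of $T$. If $T$ is minimal, no admissible replacement makes \eqref{eq:exchange} positive.

\subsection{Some useful inequalities}

For trees $X,Y$ with $\J(X)<\J(Y)<2\J(X)$ and for $0\le\theta<1/4$, define
\[
\pi_\theta(X,Y)=\frac{\J(Y)-\J(X)}{2\J(X)-\J(Y)-\theta}.
\]
This measures the cost of turning $X$ into $Y$. The formulas for the values of stars and double stars give
\begin{align}
\pi_\theta(S_k,S_{k+1})&=\frac{2^k+1}{k+1-\theta},\label{eq:pi1}\\
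\pi_\theta(D_{a,b},D_{a+1,b})&=\frac{2^a+1}{a+(b+1-\theta)/(2^b+1)},\label{eq:pi2}\\
\pi_\theta(D_{a,b},D_{a,b+1})&=\frac{2^b(s_a-1)+1}{s_a-1+b-\theta}<2^b.\label{eq:pi3}
\end{align}

\begin{lem}\label{lem:ineq}
Let $A$ and $B$ be disjoint pieces of a minimal tree $T$.
\begin{itemize}
\item[(i)] If $x>y$, then $\eta\le\theta$.
\item[(ii)] For an admissible replacement with $x'<x$, we have $\dfrac{4y'-1}{4y-1}>\dfrac{x}{x'}$.
\item[(iii)] For an admissible replacement with $x'<x<2x'$ and $y<y'<2y$, we have $\pi_\theta(B,B')\ge\pi_0(A',A)$.
\item[(iv)] If $A=[A_1,A_2]$ and $B=[B_1,B_2]$, then either $\max_i\J(A_i)\le\min_i\J(B_i)$ or $\max_i\J(B_i)\le\min_i\J(A_i)$.
\end{itemize}
\end{lem}

\begin{proof}
Interchanging $A$ and $B$ turns \eqref{eq:exchange} into $p(x-y)(\eta-\theta)$, which gives (i).

If $x'<x$, then minimality implies
\[
\frac{y'-\theta}{y-\theta}\ge\frac{x-\eta}{x'-\eta}\ge\frac x{x'}>1.
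\]
Thus $y'>y$, so the left side increases strictly with $\theta$, and (ii) follows from $\theta<1/4$. Statement (iii) follows from the same inequality, because $(\J(Y)-\theta)/(\J(X)-\theta)=2-1/(1+\pi_\theta(X,Y))$.

For (iv), permute the four branches $A_1,A_2,B_1,B_2$. The product $K$ of their values does not change. With $u=\J(A_1)\J(A_2)$, the value of $T$ is an increasing affine function of
\[
-(1+\theta)u-(1+\eta)K/u.
\]
This is strictly concave in $u$. So in a minimal tree, $u$ is the smallest or the largest product of two of the four values.
\end{proof}

\section{The structure of minimal trees}\label{sec:structure}

We first identify the possible blocks. We then decide which blocks can occur together, how large they are, and how they are arranged.

\subsection{Degrees}

The transformations in cases (b) and (c) below are adapted from the proof of \cite[Lemma 5]{AW}.

\begin{lem}\label{lem:degrees}
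A minimal tree with at least two vertices is a path, a star or a double star, or else its root is a fork. Consequently, each of its blocks is a path, a star or a double star.
\end{lem}

\begin{proof}
We use induction on the order. Suppose that $T=[B_1,\dots,B_k]$ is minimal but not of one of the stated forms. Then one of the following cases applies. In each of them, we construct a tree $T'$ with the same order and number of leaves such that $\F(T')<\F(T)$.

\smallskip
(a) Let $k=1$. Since $B_1$ is not a path, the induction hypothesis gives $B_1=[C_1,\dots,C_d]$ with $d\ge2$. For $T'=[[C_1],C_2,\dots,C_d]$, the recursion \eqref{eq:rec} yields
\[
\F(T)-\F(T')=\sum_{i=2}^d(\F(C_i)-1)>0.
\]

(b) Let $k\ge3$, and suppose that $B_1,B_2\ne\bullet$, where $\F(B_1)\ge\F(B_2)$. Detach $B_3$ and attach it to the root of $B_2$. Put $c=\F(B_3)$ and $R=\prod_{i\ne2,3}\F(B_i)$. The move changes $\F(B_2)$ to $Z(B_2)+c-1+c\Pi(B_2)$, and we find
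\[
\F(T)-\F(T')=(c-1)\big(R(Z(B_2)-1)-\Pi(B_2)\big).
\]
This is positive, since $Z(B_2)\ge2$ and $R\ge\F(B_1)\geq\F(B_2)>\Pi(B_2)$.

\smallskip
(c) Let $T=[B,\bullet,\dots,\bullet]$ with $b\ge1$ copies of $\bullet$, where $B$ is neither $\bullet$ nor a star. Choose a branch $C\ne\bullet$ attached to the root of $B$, and let $A$ be the rest of $B$. Interchange $C$ with the $b$ leaves, so that $T'=[C,A']$, where $A'$ is $A$ with $b$ new leaves at its root. With $c=\F(C)\ge4$, we have
\begin{align*}
\F(T)&=(2^b+1)\big(Z(A)+c-1+c\Pi(A)\big)+b,\\
\F(T')&=(c+1)\big(Z(A)+b+2^b\Pi(A)+1\big)-2,
\end{align*}
and therefore
\begin{equation}\label{eq:delta}
\F(T)-\F(T')=(c-2^b)\big(\Pi(A)-Z(A)\big)+c(2^b-b)-2^b .
\end{equation}
The last two terms add up to at least $3\cdot2^b-4b>0$. So we are done if $c\ge2^b$, and also if the root of $B$ has at most two children, because then $\Pi(A)=Z(A)$.

In the remaining case $c<2^b$, and the induction hypothesis shows that $B=D_{a,d}$ with $d\ge2$. Hence $C=S_a$ and $A=S_d$. As $B$ is minimal, \eqref{eq:shift} gives $2^a\ge a2^{d-1}$. This implies $c=2^a+a+1\ge2^d$ (if $a=1$, then $d=2$ and $c=4$), so $b>d$. The right side of \eqref{eq:delta} increases with $c$, and is therefore at least
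\[
2^d(2^d-d-1)+d2^b-b2^d>0. \qedhere
\]
\end{proof}

The trees
\[
E=[[S_1,S_2],S_2]\qquad\text{and}\qquad E^*=[[S_1,S_1],S_3]
\]
both have ten vertices, five leaves and value $311$. A minimal tree is in \emph{standard form} if it has no branch $E^*$ and no branch $D_j^*$. Replacing all such branches by $E$ and $D_j$ respectively brings any minimal tree into standard form. By Lemma~\ref{lem:double}, each double star block is then one of the trees $D_j$.

\subsection{Excluded pairs of blocks}

\begin{lem}\label{lem:paths}
If a minimal tree has a block $P_k$ with $k\ge3$, then all its blocks are paths, and their orders differ by at most $1$.
\end{lem}

\begin{proof}
Let $A=P_k$ and $A'=P_{k-1}$, so that $x/x'\ge9/5$. Let $B$ be another block, and let $B'$ have one more vertex than $B$ and the same number of leaves. Lemma~\ref{lem:ineq}(ii) then requires $9y-5y'-1<0$.

If $B=S_d$ with $d\ge2$, take $B'=D_{d-1,1}$. Then
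\[
9y-5y'-1=3\cdot2^{d-1}-6d+7>0.
\]
If $B=D_{a,b}$, take $B'=[S_a,S_b]$. Since $s_a\geq5$,
\[
9y-5y'-1=s_a(4\cdot2^b-5b-1)-9(2^b-b)+4\ge11\cdot2^b-16b-1>0.
\]
So every block is a path. Finally, suppose that $P_a$ and $P_b$ are blocks with $a\ge b+2$. Replacing them by $P_{a-1}$ and $P_{b+1}$ turns \eqref{eq:exchange} into $p\big((1-\theta)2^{a-1}-(1-\eta)2^b\big)$, which is positive.
\end{proof}

\begin{lem}\label{lem:one}
At most one block of a minimal tree in standard form is a double star.
\end{lem}

\begin{proof}
Suppose that $A=D_{a,b}$ and $B=D_{c,d}$ are two blocks. The replacement by $A'=[S_a,S_c]$ and $B'=S_{b+d}$ is admissible. To reach a contradiction, it suffices to show that $(x-\frac14)(y-\frac14)>x'y'$.

We claim that $s_a\ge4(2^b-b)+1$. This is clear for $b=1$. For $b=2$, \eqref{eq:std} gives $a\ge3$. For $b\ge3$, it gives $a\ge5$, and then $2^a>5\cdot2^{b-1}$ forces $2^a\ge2^{b+2}$. The claim follows, and it is equivalent to $x-\frac14\ge s_a(2^b+\frac34)$. In the same way, $y-\frac14\ge s_c(2^d+\frac34)$. Now $x'<s_as_c$, and
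\[
\big(2^b+\tfrac34\big)\big(2^d+\tfrac34\big)-s_{b+d}
=\big(\tfrac34 2^b-b\big)+\big(\tfrac34 2^d-d\big)-\tfrac{23}{16}
\]
is positive unless $b=d=1$.

If $b=d=1$, then $x=3s_a-1$, $y=3s_c-1$ and $y'=8$, so
\[
\big(x-\tfrac14\big)\big(y-\tfrac14\big)-x'y'=\big(s_a-\tfrac{15}4\big)\big(s_c-\tfrac{15}4\big)-\tfrac92 .
\]
This is positive unless $a=c=1$. In that last case we use \eqref{eq:exchange} directly:
\[
(14-\eta)(14-\theta)-(24-\eta)(8-\theta)=4-6\eta+10\theta>0. \qedhere
\]
\end{proof}

\subsection{Block sizes}

\begin{lem}\label{lem:stars}
If $S_k$ and $S_d$ are blocks of a minimal tree in standard form, then $|k-d|\le1$.
\end{lem}

\begin{proof}
Suppose that $d\ge k+2$, and move a leaf from $A=S_d$ to $B=S_k$. The sequence $(2^t+1)/(t+1)$ increases for $t\geq1$, so Lemma~\ref{lem:ineq}(iii) and \eqref{eq:pi1} give
\begin{equation}\label{eq:stars}
\frac{2^k+1}{k+1-\theta}\ge\frac{2^{d-1}+1}{d}\ge\frac{2^{k+1}+1}{k+2}.
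\end{equation}
Since $\theta<1/4$, this implies $2^k(k-\frac12)<\frac54$, and hence $k=1$. The left side of \eqref{eq:stars} is then less than $12/7$, which forces $d=3$ and $\theta\ge1/5$. By Lemma~\ref{lem:exchange}, the sibling of $B$ has value less than $25/4$, so it is another copy of $S_1$.

We now take $A=[S_1,S_1]$ and $B=S_3$, with their own offsets, and replace them by $A'=[S_1,S_2]$ and $B'=S_2$. This is admissible, so
\[
0\ge(24-\eta)(13-\theta)-(39-\eta)(8-\theta)=15\theta-5\eta .
\]
Since $\eta\le\theta$ by Lemma~\ref{lem:ineq}(i), both offsets vanish. Thus $A$ and $B$ are siblings. They form a branch $E^*$, which standard form excludes.
\end{proof}

The size of the double star is governed by the nondecreasing sequence
\[
\tau_0=\tau_1=\tau_2=2,\qquad \tau_k=2k-\lfloor\log_2k\rfloor\quad(k\ge3).
\]

\begin{lem}\label{lem:size}
Let $D_j=D_{a,b}$ be a block of a minimal tree in standard form.
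\begin{itemize}
\item[(i)] If $S_k$ is also a block, then $a,b\le k$ and $j\le\tau_k$.
\item[(ii)] If $S_{k+1}$ is also a block, then $j\ge\tau_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $a\ge k+1$. The sequence $(2^t+1)/(t+\frac23)$ increases for $t\geq1$, and $(b+1)/(2^b+1)\le\frac23$. For every $\theta<1/4$, formulas \eqref{eq:pi1} and \eqref{eq:pi2} therefore give
\[
\pi_\theta(S_k,S_{k+1})<\frac{2^k+1}{k+\frac23}\le\frac{2^{a-1}+1}{a-1+\frac23}\le\pi_0(D_{a-1,b},D_{a,b}).
\]
This contradicts Lemma~\ref{lem:ineq}(iii), so $a\le k$. By \eqref{eq:std},
\[
2^{b-1}<2^a/a\le2^k/k\le2^{k-\lfloor\log_2k\rfloor},
\]
so $b\le k-\lfloor\log_2k\rfloor$. This proves (i), except that $j=3$ must still be ruled out when $k=2$.

If $j=3$, then no block is $S_1$, by the case $k=1$. So all blocks have value at least $8$, and all offsets are less than $1/7$. Replacing $A=D_3$ and $B=S_2$ by $D_2$ and $S_3$ gives the contradiction
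\[
(23-\eta)(8-\theta)-(14-\eta)(13-\theta)=2+5\eta-9\theta>0.
\]

(ii) The statement is trivial for $k\le2$. Let $k\ge3$ and suppose that $j<\tau_k$. Then $b\le k-\lfloor\log_2k\rfloor-1$ or $a\le k-1$. In each case we show that a leaf can be added to $D_{a,b}$ at a cost less than $\pi_0(S_k,S_{k+1})=(2^k+1)/(k+1)$. Taking this leaf from $S_{k+1}$ then contradicts Lemma~\ref{lem:ineq}(iii).

If $b\le k-\lfloor\log_2k\rfloor-1$, then \eqref{eq:pi3} gives
\[
\pi_\theta(D_{a,b},D_{a,b+1})<2^b\le\frac{2^k}{k+1}.
\]
If $a\le k-1$ and $k\ge4$, then \eqref{eq:pi2} gives
\[
\pi_\theta(D_{a,b},D_{a+1,b})<\frac{2^a+1}{a}\le\frac{2^{k-1}+1}{k-1}<\frac{2^k+1}{k+1}.
\]
Finally, if $a\le2$ and $k=3$, then $b=1$ by \eqref{eq:std}, and
\[
\pi_\theta(D_{a,1},D_{a+1,1})<\frac{2^a+1}{a+\frac7{12}}\le\frac{60}{31}<\frac94 . \qedhere
\]
\end{proof}

\subsection{The arrangement of the blocks}

A \emph{cut} is a family of disjoint pieces that together contain all the blocks. The next lemma is the analogue of the basic step of Huffman's algorithm. Note that a piece has greater value than any piece properly contained in it.

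\begin{lem}\label{lem:huffman}
If a cut of a minimal tree has at least two members, then it has two members that are siblings and whose values do not exceed the value of any other member.
\end{lem}

\begin{proof}
Let $A$ be a member of least value, and let $B$ be its sibling. If $B$ is not a member, then $B=[B_1,B_2]$, where each $B_i$ is or contains a member. For the pair $B_i,A$, the offset of $B_i$ is positive and that of $A$ is zero. So $\J(B_i)\le\J(A)$ by Lemma~\ref{lem:ineq}(i). Hence $B_1$ and $B_2$ are members of least value, as required.

Now let $B$ be a member. We are done unless some member $C\neq A$ has $\J(C)<\J(B)$. Let $D$ be the sibling of $C$. If $D$ contained $[A,B]$, then the pair $B,C$ would violate Lemma~\ref{lem:ineq}(i). So $[A,B]$ and $[C,D]$ are disjoint, and Lemma~\ref{lem:ineq}(iv) gives $\J(C),\J(D)\le\J(A)$. Thus $C$ and $D$ are members of least value.
\end{proof}

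\section{The main result}\label{sec:main}

A sequence of positive integers $k_1,\dots,k_r$ is \emph{balanced} if $k_1\ge\dots\ge k_r\ge k_1-1$. It is determined by its length and its sum.

\begin{thm}\label{thm:main}
Let $1\le\ell<n$ and $q=n-\ell$. Define the tree $M_{n,\ell}$ as follows.
\begin{itemize}
\item[(a)] If $q\ge2\ell$, then $M_{n,\ell}=\langle P_{k_1},\dots,P_{k_\ell}\rangle$, where $k_1,\dots,k_\ell$ is balanced with sum $q+1$.
\item[(b)] If $q<2\ell$ and $q=2r-1$, then $M_{n,\ell}=\langle S_{k_1},\dots,S_{k_r}\rangle$, where $k_1,\dots,k_r$ is balanced with sum $\ell$.
\item[(c)] If $q<2\ell$ and $q=2r$, then $M_{n,\ell}=\langle D_j,S_{k_1},\dots,S_{k_{r-1}}\rangle$. Here $j=\ell$ if $r=1$. If $r\geq2$, then $j$ and the balanced sequence $k_1,\dots,k_{r-1}$ form the unique solution of
\begin{equation}\label{eq:rule}
j+k_1+\dots+k_{r-1}=\ell,\qquad \tau_{k_1-1}\le j\le\tau_{k_{r-1}}.
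\end{equation}
\end{itemize}
Then $M_{n,\ell}$ has the fewest infima closed sets among all rooted trees with $n$ vertices and $\ell$ leaves.

If $M_{n,\ell}$ has a branch $E$, or a branch $D_j$ with $j$ exceptional, then there is exactly one other minimal tree, obtained by replacing this branch by $E^*$ or $D_j^*$ respectively. In all other cases $M_{n,\ell}$ is the only minimal tree.
\end{thm}

\begin{proof}
Let $T$ be a minimal tree in standard form with $n$ vertices, $\ell$ leaves and $r$ blocks. It has $q$ non-leaves, of which $r-1$ are forks. By Lemmas~\ref{lem:degrees}--\ref{lem:size}, there are three possibilities.
\begin{itemize}
\item The blocks are paths with balanced orders, one of which is at least $3$. Then $r=\ell$, the orders add up to $q+1$, and $q\ge2\ell$.
\item The blocks are stars of balanced sizes. Then $q=2r-1$ and $\ell\ge r$, so $q<2\ell$.
\item One block is $D_j$ and the others are stars of balanced sizes. Then $q=2r$ and $\ell\ge r+1$, so $q<2\ell$. If $r\geq2$, then \eqref{eq:rule} holds.
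\end{itemize}
Thus $n$ and $\ell$ determine which possibility occurs, and \eqref{eq:rule} has a solution in case (c). Suppose that it had two solutions $(j,k_i)$ and $(j',k_i')$ with $j<j'$. Then $\sum k_i>\sum k_i'$, so $k_1>k'_{r-1}$. This gives $j\ge\tau_{k_1-1}\ge\tau_{k'_{r-1}}\ge j'$, which is absurd. Hence the blocks of $T$ are precisely the trees $A_1,\dots,A_r$ listed in the definition of $M_{n,\ell}$.

Next we determine their arrangement. Write $X\succeq Y$ if $\J(X)>\J(Y)$ or $X$ is isomorphic to $Y$. This relation is transitive, and $X\succeq Y$ and $X'\succeq Y'$ imply $[X,X']\succeq[Y,Y']$. For $r\le2$ there is nothing to prove. For $r\ge3$ we claim that
\begin{equation}\label{eq:queue}
[A_{r-1},A_r]\succeq A_1\succeq A_2\succeq\dots\succeq A_r .
\end{equation}
In cases (a) and (b), it is enough to note that $\J(A_1)\le2z-1<z^2-1$, where $z=\J(A_r)$. In case (c), put $k=k_{r-1}$. Lemma~\ref{lem:size}(i) gives
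\[
\J(D_j)<s_k(2^k+1)<s_k^2-1\le\J([A_{r-1},A_r]).
\]
Moreover, $\J(D_j)>s_{k_1}$. For $k_1\le3$, this holds because $\J(D_j)\ge14$. For $k_1\ge4$, it follows from $j\ge\tau_{k_1-1}\ge k_1$ and $\J(D_j)>s_j$. This proves \eqref{eq:queue}.

Now consider any cut $A_1,\dots,A_r$ with $r\geq3$ that satisfies \eqref{eq:queue}. Members of equal value are isomorphic, so by Lemma~\ref{lem:huffman} we may assume that $A_{r-1}$ and $A_r$ are siblings. Then
\[
[A_{r-1},A_r],A_1,\dots,A_{r-2}
\]
is again a cut. If it has at least three members, then it again satisfies \eqref{eq:queue}, because $[A_{r-3},A_{r-2}]\succeq[A_{r-1},A_r]$. Induction and \eqref{eq:heap} show that $T=\langle A_1,\dots,A_r\rangle$. Applied to the cut formed by the blocks, this gives $T=M_{n,\ell}$.

Every other minimal tree has $M_{n,\ell}$ as its standard form. It therefore arises from $M_{n,\ell}$ by replacing branches $E$ by $E^*$, or branches $D_j$ by $D_j^*$. Conversely, such replacements preserve minimality. There is at most one branch $E$, since two pieces $[S_1,S_2]$ would violate Lemma~\ref{lem:ineq}(iv). There is also at most one double star, and if its number of leaves is exceptional, then Lemma~\ref{lem:size}(i) excludes the block $S_1$ and hence the branch $E$. So at most one replacement is possible.
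\end{proof}

\begin{rem}
The solution of \eqref{eq:rule} can be found by adding one leaf at a time. Start with $D_2$ and $r-1$ copies of $S_1$. Whenever all stars have $k$ leaves, enlarge the double star until it has $\tau_k$ leaves, and then give the stars one more leaf each, in turn. Stop when there are $\ell$ leaves. For instance, Figure~\ref{fig:example} shows $M_{18,12}=\langle D_5,S_4,S_3\rangle$.
\end{rem}

Optimising over $\ell$ recovers the main theorem of \cite{AW}.

\begin{cor}[Andriantiana and Wagner]\label{cor:AW}
Let $n\ge7$, and write $n+1=5r+e$ with $|e|\le2$. Let $k_1,\dots,k_r$ be balanced with sum $3r+e$. Then $M_n=\langle S_{k_1},\dots,S_{k_r}\rangle$ is globally minimal. It is the only globally minimal tree of order $n$ unless $e=-2$. In that case the only other one is obtained by replacing the branch $[S_2,S_2]$ by $D_5$.
\end{cor}

\begin{proof}
Let $T=M_{n,\ell}$ be globally minimal. We may now use all replacements that preserve the order, and Lemma~\ref{lem:ineq}(ii) holds for them with the same proof.

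No block is $S_1$, since $\J([B,S_1])=\J([B,\bullet,\bullet])+1$ for every tree $B$. No branch is $P_3$, since $\J(P_3)>s_2$. No branch is $S_k$ with $k\ge5$, since $s_k-\J(D_{2,k-3})=2^{k-3}-3>0$. This also excludes $D_j$ for $j\ge7$. The trees $D_2,D_3,D_6$ have greater values than $S_3,S_4,[S_3,S_2]$ respectively.

A block $D_4$ would be accompanied by a block $S_3$, by \eqref{eq:rule}. Replacing both by $S_4$ would contradict Lemma~\ref{lem:ineq}(ii), as $87/51<38/22$. So all blocks belong to $\{S_2,S_3,S_4,D_5\}$. In particular, by Theorem~\ref{thm:main}, every globally minimal tree of order $n$ is in standard form.

The trees $D_5$ and $[S_2,S_2]$ both have order $7$ and value $63$. Replacing the former by the latter if necessary, we may assume that $T=\langle S_{k_1},\dots,S_{k_r}\rangle$ for some $r$ and a balanced sequence with entries in $\{2,3,4\}$.

Among three consecutive blocks in this list, two are siblings. If three blocks are $S_2$, replace $[S_2,S_2]$ and $S_2$ by $D_4$ and $S_3$. This contradicts Lemma~\ref{lem:ineq}(ii), as $51/31<63/38$. If three blocks are $S_4$, then all offsets are less than $1/12$. Replacing $[S_4,S_4]$ and $S_4$ by $[S_3,S_3]$ and $[S_2,S_2]$ gives the contradiction
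\[
(483-\eta)(22-\theta)-(168-\eta)(63-\theta)=42+41\eta-315\theta>0.
\]
Hence at most two of the $k_i$ differ from $3$, and $n+1=\sum(k_i+2)$ shows that $T=M_n$. This tree has a branch $[S_2,S_2]$ exactly when $e=-2$.
\end{proof}

\section{Asymptotics}\label{sec:asy}

Let $\phi(z)=z^2-1$, and let $\phi^t$ be its $t$-th iterate. Following the method of Aho and Sloane \cite{aho}, which is also used in \cite{AW}, define for $z\ge5$
\[
\gamma(z)=\lim_{t\to\infty}\phi^t(z)^{2^{-t}}=z\prod_{t\ge0}\big(1-\phi^t(z)^{-2}\big)^{2^{-t-1}}.
\]
The product shows that
\begin{equation}\label{eq:gamma}
z(1-z^{-2})\le\gamma(z)\le\sqrt{z^2-1}.
\end{equation}
Since $\gamma(\phi^t(z))=\gamma(z)^{2^t}$ and $\phi^t(z)\ge4^tz$, it follows that
\begin{equation}\label{eq:prod}
\prod_{t\ge0}\frac{\phi^t(z)}{\gamma(z)^{2^t}}\le\Big(1-\frac{16}{15z^2}\Big)^{-1},
\end{equation}
and every factor on the left exceeds $1$. The constant of \cite{AW} is $\alpha=\gamma(13)^{1/5}$.

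\begin{thm}\label{thm:estimate}
Let $1\le\ell<n$, and let $\Gamma_{n,\ell}$ be the product of $\gamma(\J(A))$ over all blocks $A$ of $M_{n,\ell}$. Then
\[
\Gamma_{n,\ell}<m_{n,\ell}+2<1.07\,\Gamma_{n,\ell}.
\]
\end{thm}

\begin{proof}
We have $\phi(xy-1)=\phi(x)\phi(y)-1+(x-y)^2$. By induction, $\phi^t(xy-1)\ge\phi^t(x)\phi^t(y)-1$ for $x,y\ge5$, and therefore $\gamma(xy-1)\ge\gamma(x)\gamma(y)$. Applying this at every fork gives $\gamma(\J(M_{n,\ell}))\ge\Gamma_{n,\ell}$. The lower bound now follows from \eqref{eq:gamma}.

For the upper bound we rearrange the blocks. They fall into at most three isomorphism classes, whose values, in increasing order, are at least $5$, $8$ and $14$. Split each class into groups whose sizes are distinct powers of $2$. A group of $2^t$ blocks of value $z$ can be joined by a perfect binary tree, giving a tree of value $\phi^t(z)$. Join the resulting trees by further forks in any way. We obtain a tree with $n$ vertices and $\ell$ leaves, and \eqref{eq:J} and \eqref{eq:prod} show that its value is at most
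\[
\Gamma_{n,\ell}\Big(1-\frac{16}{15}\Big(\frac1{25}+\frac1{64}+\frac1{196}\Big)\Big)^{-1}<1.07\,\Gamma_{n,\ell}. \qedhere
\]
\end{proof}

\begin{cor}
Let $\psi$ be the continuous function on $(0,1)$ that interpolates linearly between the points
\[
\Big(\frac1{k+1},\frac{\log\gamma(2^k+1)}{k+1}\Big)\quad(k\ge3)\qquad\text{and}\qquad
\Big(\frac k{k+2},\frac{\log\gamma(s_k)}{k+2}\Big)\quad(k\ge1).
\]
Then $m_{n,\ell}=\Theta\big(e^{n\psi(\ell/n)}\big)$, uniformly for $\ell/n$ in any compact subset of $(0,1)$.
\end{cor}

\begin{proof}
In this range, the blocks of $M_{n,\ell}$ have bounded order. Apart from at most one double star, they are copies of two neighbours in the sequence $\dots,P_4,P_3,P_2=S_1,S_2,S_3,\dots$. The three quantities $n+1$, $\ell$ and $\log\Gamma_{n,\ell}$ are additive over the blocks, with a block $A$ contributing $|A|+1$ to the first. Since $\psi$ is Lipschitz on compact sets, $\log\Gamma_{n,\ell}=n\psi(\ell/n)+O(1)$.
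\end{proof}

We finish with the optimal constant in the upper bound for $m_n$. For $k\ge1$, put $x_k=\phi^{k-1}(13)$ and $X_k=\gamma(x_k)=\alpha^{5\cdot2^{k-1}}$.

\begin{thm}\label{thm:limsup}
Let
\[
L=\alpha^{-8}\Big(63-\sum_{k\ge1}\frac1{x_1x_2\cdots x_k}\Big)\prod_{k\ge1}\frac{x_k}{X_k}\approx1.0468049642 .
\]
Then $m_n+2<L\alpha^{n+1}$ for all $n\ge7$, and $\limsup_{n\to\infty}m_n/\alpha^{n+1}=L$. The limit superior is approached along $n=5\cdot2^k+2$.
\end{thm}

\begin{proof}
Write $\rho(T)=\J(T)/\alpha^{|T|+1}$. Let $Q_1=S_3$ and $Q_{k+1}=[Q_k,Q_k]$, so that $\J(Q_k)=x_k$ and $\alpha^{|Q_k|+1}=X_k$. For any tree $W$ and for $W'=[W,Q_k]$, equation \eqref{eq:J} gives
\begin{equation}\label{eq:rho}
\rho(W')=\rho(W)\frac{x_k}{X_k}-\alpha^{-|W'|-1}.
\end{equation}

Let $Y_0=[S_2,S_2]$ and $Y_k=[Y_{k-1},Q_k]$. Then $|Y_k|=5\cdot2^k+2$ and $Y_k=\langle Y_0,S_3,\dots,S_3\rangle$, with $2^k$ entries. By \eqref{eq:heap} and Corollary~\ref{cor:AW}, $Y_k$ is globally minimal. Moreover,
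\[
\J(Y_k)=x_1\cdots x_k\Big(63-\sum_{i=1}^k\frac1{x_1\cdots x_i}\Big),\qquad \alpha^{|Y_k|+1}=\alpha^8X_1\cdots X_k,
\]
so $\rho(Y_k)\to L$. By \eqref{eq:gamma}, we have $x_k-X_k\ge1/(x_k+X_k)\ge1/(3X_k)$. Since $\rho(Y_0)>1.044$ and $\alpha^3>3$, it follows inductively from \eqref{eq:rho} that
\[
\rho(Y_k)-\rho(Y_{k-1})\ge\frac{\rho(Y_{k-1})}{3X_k^2}-\frac1{\alpha^3X_k^2}>0.
\]
Thus $\rho(Y_k)<L$ for all $k$.

It remains to construct a tree $W$ of each order $n\ge7$ with $\rho(W)<L$. Write $n+1=w+5N$ with $w\in\{4,5,6,8,12\}$ and $N\ge0$. Choose $W_0$ of order $w-1$ from the following table; the numerical bounds only use $1.66928<\alpha<1.66929$.
\[
\begin{array}{c|ccccc}
w&4&5&6&8&12\\ \hline
W_0&S_2&S_3&S_4&Y_0&[S_4,S_4]\\
\rho(W_0)&<1.031&<1.004&<1.017&\rho(Y_0)&<1.032
\end{array}
\]
For $k\geq1$, let $W_k=[W_{k-1},Q_k]$ if $2^{k-1}$ occurs in the binary expansion of $N$, and let $W_k=W_{k-1}$ otherwise. For large $k$, the tree $W=W_k$ has order $n$.

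If $w\le8$, then $|W_k|\le|Y_k|$ for all $k$. Induction, using \eqref{eq:rho} and the monotonicity of $\rho(Y_k)$, gives $\rho(W_k)\le\rho(Y_k)<L$. If $w=12$, then \eqref{eq:rho} and \eqref{eq:prod} give
\[
\rho(W)\le\rho(W_0)\prod_{k\ge1}\frac{x_k}{X_k}<1.032\cdot1.007<\rho(Y_0)<L. \qedhere
\]
\end{proof}

\end{document}
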